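\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Onset of Faraday Waves in the Tibetan Singing Bowl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a liquid-filled singing bowl is played loudly enough, waves of half the bowl's frequency appear along its wall. Their threshold has been measured, and fitted with the $5/3$ power law of a vertically shaken bath. We here calculate it. Equations for the waves in a thin edge layer are obtained by a formal expansion at small viscosity. For these equations we prove that the threshold equals the reciprocal of a one-dimensional resolvent norm, up to an explicit factor that tends to one, and that the waves arise at the antinodes of the wall. The threshold is asymptotically that of the vertically shaken bath multiplied by $\pi/[2\ln(L/\ell)]$, where $L$ is an explicit length set by the bowl and $\ell$ is the width of the layer. The power law thus has a logarithmic correction, and its prefactor is determined. A closed-form estimate lies within 20\% of the published fit for silicone oil at the two frequencies examined, but is too low for water.
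\end{abstract}

\section{Introduction}

The Tibetan singing bowl is a bronze bell that rests with its mouth upward, and so can hold a liquid. Rubbing its rim excites a bending mode with four nodes and four antinodes. Terwagne and Bush \cite{TB10} filmed the response of a water-filled bowl driven at $f_0=188$ Hz. At a rim amplitude $A=13\,\mu$m there are only faint ripples of frequency $f_0$. At $20\,\mu$m, circumferential waves of frequency $f_0/2$ line the wall, and at $115\,\mu$m droplets are thrown from the antinodes. The same authors later measured the acceleration $\Gamma_F\,g$ at which the circumferential waves appear \cite{TB11}. They fitted it with the law $\Gamma_F\propto f_0^{5/3}$ for vertical shaking, using a separate prefactor for each liquid.

Such cross-waves were first described by Faraday \cite{Faraday}. Garrett \cite{Garrett} explained them as a parametric resonance, and Jones \cite{Jones} derived an amplitude equation in which the wavemaker acts through a boundary condition. Becker and Miles \cite{BM} treated an axisymmetric wavemaker, and Hsieh \cite{Hsieh} an inviscid liquid in an elastic vessel. Apfel \cite{Apfel} likened the ripples in a wine glass to whispering gallery modes. More recently, Piao and Juel \cite{PJ} showed that wall friction controls a related instability of two superposed liquids.

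The closest theory concerns rectangular containers shaken horizontally. Varas and Vega \cite{VV} recognized that the walls drive an oscillating bulk flow, which acts on short waves as a local modulation of gravity. Perez-Gracia et al.\ \cite{PG} and Tinao et al.\ \cite{Tinao} computed thresholds and patterns from the resulting amplitude equations, and Porter et al.\ \cite{Porter} solved a model with piecewise constant forcing. We adopt this mechanism. In a bowl, however, the wall is curved, the forcing changes sign at each node, and the waves carry energy along the rim and out of the regions that feed them. To our knowledge, the viscous threshold of this system has not been calculated.

In \S2, we derive the edge-layer equations. This step is a formal asymptotic expansion. In \S3, we prove three theorems on these equations, deduce the threshold law (\ref{law}), and compare an explicit estimate with the data of \cite{TB11}. Our results are summarized in \S4.

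\section{The edge layer}

\subsection{Background}

Consider a liquid of density $\rho$, surface tension $\sigma$ and kinematic viscosity $\nu$. Deep-water waves of angular frequency $\omega=\pi f_0$ have wavenumber $k$, group velocity $c_g$ and damping rate $\gamma$ given by
\[
\omega^2=gk+\sigma k^3/\rho,\qquad c_g=d\omega/dk,\qquad \gamma=2\nu k^2 .
\]
In an unbounded bath shaken vertically at frequency $f_0$, they grow once the amplitude exceeds $A_v=2\nu k/\omega$ \cite{MH}. For capillary waves, this is the $5/3$ law for the acceleration $4\omega^2A_v$.

As in \cite{TB11}, we idealize the bowl as a cylinder of radius $R$. The liquid occupies $-H<z<0$, and the wall is at
\[
r=R+A\,w(z)\cos n\theta\,\cos2\omega t ,
\]
where $n\ge1$, and $w\geq0$ is smooth with $w(0)=1$. The fundamental mode has $n=2$. We assume that the surface is clean and flat at rest, and that the contact line moves freely. We write $x=R-r$ and define
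\begin{equation}\label{par}
\ell=\Big(\frac{c_g}{2k\gamma}\Big)^{1/2},\qquad
\epsilon=\frac1{k\ell},\qquad
\chi=\frac{2k^2\ell^3}{R},\qquad
h=\frac{nc_g}{\gamma R}=n\chi\epsilon .
\end{equation}
A wave running along the wall spreads sideways by $\ell$ in one damping time. The parameter $\chi$ measures the wall curvature, and $h$ compares the distance travelled in that time with the spacing of the nodes.

We consider a weakly viscous liquid in a wide bowl: $\epsilon=(4\nu k/c_g)^{1/2}\to0$ with $\chi$ bounded and $\epsilon\ln(R/\ell)\to0$. The shape, that is $n$, $H/R$ and $w$ as a function of $z/H$, is fixed. Then $k^{-1}\ll\ell\ll R$ and $h\to0$.

\subsection{Harmonic flow}

For $kx\gg1$, gravity and capillarity are smaller than the inertia of the bulk flow by a factor $O(1/kx)$. To first order in $A$, the displacement in this flow is thus the gradient of $AZ(r,z)\cos n\theta\cos2\omega t$. Here $Z\cos n\theta$ is harmonic, with $Z=0$ at $z=0$, $Z_z=0$ at $z=-H$ and $Z_r=w$ at $r=R$. Separation of variables gives the surface elevation $N=-AV\cos n\theta\cos 2\omega t$, where
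\begin{equation}\label{V}
V=-Z_z(r,0)=\frac2\pi\sum_{j\ge0}\frac{w_j}{j+\frac12}\,\frac{I_n(\kappa_jr)}{I_n'(\kappa_jR)},
\end{equation}
\[
\kappa_j=\frac{(j+\frac12)\pi}{H},\qquad w_j=-\kappa_j\int_{-H}^0w\sin\kappa_jz\,dz .
\]
The maximum principle in the sector $|n\theta|<\pi/2$ gives $Z\ge0$, and hence $V\ge0$.

Integration by parts shows that $w_j=1+O(1/j)$. For $r\ge R/2$, the ratio of Bessel functions is $(R/r)^{1/2}e^{-\kappa_jx}[1+O(1/j)]$. Since $\sum e^{-\kappa_jx}/(j+\frac12)=\ln\coth(\pi x/4H)$, we obtain
\begin{equation}\label{log}
V=\frac2\pi\ln\frac Lx+o(1),\qquad
\ln\frac{\pi L}{4H}=\sum_{j\ge0}\frac1{j+\frac12}\Big[\frac{w_jI_n(\kappa_jR)}{I_n'(\kappa_jR)}-1\Big].
\end{equation}
The remainder is bounded on $0<x<R$ and vanishes as $x/R\to0$. The same logarithm is familiar from the impulsively started wavemaker \cite{Roberts}.

For $n=2$, $H=R$ and $w=1+z/H$, the series for $L$ is $-1.52+0.14-0.04+0.04-\dots\approx-1.36$, so that $L\approx0.33R$.

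\subsection{Circumferential waves}

Let $\eta$ be a perturbation of the elevation, and $\psi$ the perturbation of the velocity potential evaluated at $z=N$. Write $U$ for the horizontal surface velocity of the harmonic flow, and $\cD=|\nabla|$. To first order in $A$, the inviscid surface conditions away from the wall are
\begin{align*}
\eta_t+\nabla\cdot(U\eta)&=\cD\psi-\cD(N\cD\psi)-\nabla\cdot(N\nabla\psi),\\
\psi_t+U\cdot\nabla\psi&=-(g+N_{tt})\eta+(\sigma/\rho)\nabla^2\eta .
\end{align*}
At $x\sim\ell$ we have $U=O(\epsilon N_t)$, because $Z$ vanishes on the surface. The last two terms of the first equation cancel at leading order, because $N$ varies slowly over a wavelength. Only the modulation $N_{tt}$ of gravity remains.

We set $\eta=Be^{-i\omega t-i\pi/4}+\text{c.c.}$, keep the resonant terms, expand the dispersion relation about $k$, and include the damping $\gamma$. The result is
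\begin{equation}\label{B}
B_t+\gamma B-\frac{ic_g}{2k}(\nabla^2+k^2)B=\omega kA\,V\cos n\theta\;\bar B .
\end{equation}

The Stokes layer on the wall damps a wave and lowers its frequency by equal amounts \cite{ML}. For a wave of potential $\phi$, this amount is $(\nu\omega/8)^{1/2}$ times the ratio of the wall integral of $|\nabla\phi|^2$ to its volume integral. For a wave running along the wall, the ratio is $|B(0)|^2/\int|B|^2dx$. We therefore add $(1-i)(\nu\omega/8)^{1/2}B$, multiplied by a unit point mass at $x=0$, to the left side of (\ref{B}). Integration across this mass gives
\begin{equation}\label{bc}
\ell B_x=-(1+i)\beta B\quad\text{at }x=0,\qquad \beta=\Big(\frac{\omega}{8kc_g}\Big)^{1/2}.
\end{equation}
Note that $\beta$ is independent of viscosity, so wall friction enters at leading order.

Let $J$ be the integer nearest to $kR$. We write $B=a\,e^{iJ\theta}+\bar b\,e^{-iJ\theta}$, where $a$ and $b$ depend on $X=x/\ell$, $y=n\theta$ and $\tau=\gamma t$. Since $J^2/r^2-k^2\simeq2k^2x/R+2k(J/R-k)$, equation (\ref{B}) becomes
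\begin{equation}\label{model}
\begin{aligned}
a_\tau+h\,a_y+(\cL+i\delta_0)\,a&=\mu V\cos y\;b,\\
b_\tau-h\,b_y+(\cL^*-i\delta_0)\,b&=\mu V\cos y\;a,
\end{aligned}
\qquad \cL=1+i\Big(\chi X-\frac{d^2}{dX^2}\Big).
\end{equation}
Here $\mu=A/A_v$, $\delta_0=c_g(J/R-k)/\gamma$, $X>0$, and $y$ has period $2\pi n$. The operator $\cL$ on $L^2(0,\infty)$ carries the boundary condition (\ref{bc}). It is the maximal accretive operator with form
\begin{equation}\label{form}
\langle u,\cL u\rangle=\|u\|^2+(1-i)\beta|u(0)|^2+i\int_0^\infty\big(|u'|^2+\chi X|u|^2\big)\,dX .
\end{equation}

Two effects have been omitted. First, within $O(1/k)$ of the wall, (\ref{V}) fails and the wall displacement acts directly on the waves. This is the forcing retained by Jones \cite{Jones}, and it occupies a fraction $\epsilon$ of the layer. For the same reason we may cap the singularity of $V$, and we do so at the value $R/\ell$. We also set $V=0$ for $X>R/\ell$.

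Second, the wall radiates ripples of frequency $f_0$ and amplitude $O(A)$. These oscillate rapidly across the layer and average out of (\ref{model}). They can resonate with waves travelling at a finite angle to the wall. That coupling is $O(\omega kA)$ with no logarithm, so it requires $\mu$ of order one, whereas we shall find a threshold $\mu\to0$.

\section{Instability threshold}

\subsection{Onset criterion}

For $\re z\ge0$ and $s\ge0$, define
\begin{equation}\label{Q}
\cR(z)=(z+\cL)^{-1},\qquad G(z)=V^{1/2}\cR(z)V^{1/2},\qquad
Q(s)=\sup_{\delta\in\mathbb R}\|G(s-i\delta)\| .
\end{equation}
We write $Q=Q(0)$ and $\mu_*=1/Q$. These quantities involve the radial variable only. We denote $L^2$ and operator norms by $\|\cdot\|$, and put
\[
\|a\|_*=\max\big(\|a\|,\;Q^{-1/2}\|V^{1/2}a\|\big).
\]
A \emph{mode} is a nonzero square-integrable solution $e^{\lambda\tau}(a,b)$ of (\ref{model}), and its \emph{size} is $\|a\|_*+\|b\|_*$. The threshold $\mu_F=A_F/A_v$ is the infimum of those $\mu>0$ that admit a mode with $\re\lambda>0$.

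\begin{theorem}\label{T1}
Let $\beta>0$, $\delta_0\in\mathbb R$ and $0<h\le\frac12$. Let $K\ge2$ be such that $0\le V\le K$, $V=0$ for $X>K$, $0\le\chi\le K$ and $\mu_*\le K$.
\begin{itemize}
\item[(a)] If $\mu<\mu_*$, all solutions of (\ref{model}) decay exponentially in $L^2$.
\item[(b)] If $\mu\le\mu_*/(1-h)$, any mode with $\re\lambda\ge0$ is confined to the antinodes $y\in\pi\mathbb Z$. Its restriction to distances greater than $d$ from them has at most $2^{1-d^3/(72h)}$ times its size.
\item[(c)] There is $c>0$, depending only on $n$, such that if $h\ln K\le c$ and $\mu_*/(1-h)\le\mu\le2\mu_*$, there is a mode with $\re\lambda>0$.
\end{itemize}
In particular, if $h\ln K\le c$, then
\begin{equation}\label{bracket}
\frac1Q\le\frac{A_F}{A_v}\le\frac1{(1-h)\,Q}.
\end{equation}
\end{theorem}

To see the meaning of $\mu_*$, freeze the forcing at an antinode by setting $h=0$ and $\cos y=1$. A steady solution then exists exactly when $1/\mu$ is a singular value of $G(i\delta_0)$. Thus $\mu_*$ is the lowest steady threshold over all detunings. The theorem says that no oscillatory instability comes sooner, and that transport along the rim delays onset by at most a factor $1/(1-h)$.

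We prove the three parts in order of increasing forcing. The letter $C$ denotes constants that may change from line to line. In the proof of Theorem \ref{T1}, they depend at most on $n$.

\subsection{Weak forcing}

The argument here is the small-gain estimate of perturbation and control theory \cite{Kato,HP}. Let $s=\re z\ge0$. By (\ref{form}), $\|\cR(z)\|\le1/(1+s)$. If $u=\cR(z)V^{1/2}f$, then $(1+s)\|u\|^2\le\re\langle V^{1/2}u,f\rangle\le\|G(z)\|\,\|f\|^2$. The same holds for the adjoint, so
\begin{equation}\label{half}
\|\cR(z)V^{1/2}\|^2,\ \|V^{1/2}\cR(z)\|^2\le\frac{\|G(z)\|}{1+s}.
\end{equation}
Since $G'=-V^{1/2}\cR^2V^{1/2}$ and $G''=2V^{1/2}\cR^3V^{1/2}$, we have $\|G'\|\le\|G\|/(1+s)$ and
\begin{equation}\label{der}
\|G''(z)\|\le2Q(s),\qquad \frac{Q}{1+s}\le Q(s)\le Q .
\end{equation}
The lower bound on $Q(s)$ comes from integrating the bound on $G'$. The upper bound is the maximum principle for the bounded analytic function $G$.

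Let $\cR_h(\lambda)=(\lambda+i\delta_0+\cL+h\partial_y)^{-1}$. On the Fourier component $e^{ijy/n}$ it acts as $\cR(\lambda+i\delta_0+ihj/n)$. Hence, for $\re\lambda\ge0$,
\begin{equation}\label{basic}
\|\cR_h(\lambda)(V^{1/2}f+e)\|_*\le Q^{1/2}\|f\|+\|e\| .
\end{equation}
The same bound holds for $\cR_h(\bar\lambda)^*$, which solves the equation for $b$.

\begin{proof}[Proof of Theorem \ref{T1}(a)]
The resolvent equations of (\ref{model}) with data $(e_1,e_2)$ are
\[
a=\cR_h(\lambda)(\mu V\cos y\;b+e_1),\qquad b=\cR_h(\bar\lambda)^*(\mu V\cos y\;a+e_2).
\]
By (\ref{basic}), the right sides define a contraction with constant $\mu Q<1$. The resolvent thus exists and is uniformly bounded on $\re\lambda\ge0$. For a semigroup on a Hilbert space, this implies exponential decay \cite{Pruss}.
\end{proof}

\subsection{Nodes and antinodes}

Let $\cN(d)$ be the size of the restriction of $(a,b)$ to the set where $y$ is within $d$ of a node. On this set $|\cos y|\le\sin d$, for $0\le d\le\pi/2$.

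\begin{lemma}\label{L1}
Suppose that $a=\mu\cR_h(\lambda_1)V\tilde c\,b$ and $b=\mu\cR_h(\lambda_2)^*V\tilde c\,a$, where $\re\lambda_1,\re\lambda_2\ge0$ and $|\tilde c(y)|=|\cos y|$. If $\mu Q\sin d\le1-\vartheta$ with $\vartheta>0$ and $2h/\vartheta\le d\le\pi/2$, then
\[
\cN(d-2h/\vartheta)\le\tfrac12\cN(d).
\]
\end{lemma}

\begin{proof}
Let $\zeta(y)$ equal one within $d-2h/\vartheta$ of the nodes, vanish beyond $d$, and be linear in between. Then $\zeta a=\cR_h(\lambda_1)(\mu V\tilde c\,\zeta b+h\zeta'a)$, so (\ref{basic}) gives
\[
\|\zeta a\|_*\le(1-\vartheta)\|\zeta b\|_*+h\|\zeta'a\| .
\]
We add the same inequality with $a$ and $b$ exchanged, and use $h|\zeta'|\le\vartheta/2$. This gives $\|\zeta a\|_*+\|\zeta b\|_*\le\frac12\cN(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
We may assume $36h\le d^2\le\pi^2/4$, since otherwise the claim is trivial. At distances greater than $d/2$ from the antinodes,
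\[
\mu Q|\cos y|\le(1+2h)(1-d^2/9)\le1-d^2/18 .
\]
Between the distances $d/2$ and $d$, Lemma \ref{L1} with $\vartheta=d^2/18$ can be applied $\lfloor d^3/(72h)\rfloor$ times.
\end{proof}

\subsection{Growing waves}

The system (\ref{model}) is not self-adjoint, so an approximate mode need not lie near a true one. We shall construct an approximate mode with an exponentially small error, and show that it could not exist in a stable system. This strategy comes from the theory of scattering resonances \cite{SV,TZ}. We first need a pointwise bound.

\begin{lemma}\label{L2}
Let $z=s-i\delta$ with $s\ge0$, and set $p=1+s$ and $q=p+|\delta|$. For any bounded weight $W\ge0$, the squared Hilbert--Schmidt norms of $W^{1/2}\cR(z)$ and $\cR(z)W^{1/2}$ are at most
\[
\frac{C(1+\chi)}{p\,q^{1/2}}\int_0^\infty(1+X)\,W\,dX .
\]
\end{lemma}

\begin{proof}
The two norms are equal, because $\cR(z)^*$ is the complex conjugate of $\cR(z)$. Let $u=\cR(z)f$ with $\|f\|=1$. It suffices to show that
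\[
|u(X)|^2\le C(1+\chi)(1+X)\,p^{-1}q^{-1/2}.
\]
The real part of $\langle u,f\rangle$ gives $\|u\|\le1/p$ and $\beta|u(0)|^2\le1/p$. The imaginary part then gives $\|u'\|^2-\delta\|u\|^2\le2/p$, so that $\|u'\|^2\le2q/p^2$.

If $q\le4p(1+\chi X)$, the claim follows from $|u|^2\le2\|u\|\|u'\|\le3q^{1/2}/p^2$. Otherwise $|\delta|\ge3q/4$ and $\chi X\le q/4$. For $\delta<0$, we use
\[
2\|u\|\|u'\|\le|\delta|^{-1/2}\big(\|u'\|^2+|\delta|\|u\|^2\big)\le2p^{-1}|\delta|^{-1/2}.
\]
For $\delta>0$, the integrable function $E=|u'|^2+(\delta-\chi X)|u|^2$ satisfies $E'=-\chi|u|^2+2\re[i\bar u'(f-pu)]$. Hence
\[
\tfrac12q\,|u(X)|^2\le E(X)\le\chi/p^2+4\|u'\|\le(\chi+6)\,q^{1/2}/p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
Put $v=(V|\cos y|)^{1/2}$ and $\Sigma=\operatorname{sign}\cos y$, and define
\[
T(\lambda)=v\,\cR_h(\lambda)\,v,\qquad m(s)=\sup_{\re\lambda=s}\|T(\lambda)\|,
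\]
\[
\cM(\lambda)(f_1,f_2)=\mu\big(T(\lambda)\Sigma f_2,\;T(\bar\lambda)^*\Sigma f_1\big).
\]
Then $\|\cM(\lambda)\|\le\mu\,m(\re\lambda)$. A nonzero fixed vector of $\cM(\lambda)$ yields the mode $a=\mu\cR_h(\lambda)v\Sigma f_2$, $b=\mu\cR_h(\bar\lambda)^*v\Sigma f_1$.

By Lemma \ref{L2}, $G(s-i\delta)$ has Hilbert--Schmidt norm at most $K^C(1+|\delta|)^{-1/4}$. Summing sixth powers over the Fourier components, we see that $T$ and $\cM$ are compact, and that the sixth Schatten norm satisfies
\begin{equation}\label{sch}
\|\cM(\lambda)\|_6^6\le D_1:=K^C/h\qquad(\re\lambda\ge0).
\end{equation}

\emph{Step 1: amplification between two nodes.}
Let $\zeta=\cos^{1/h}y$ for $|y|<\pi/2$, and $\zeta=0$ elsewhere. The reduction formula for integrals of powers of the cosine, with the Cauchy--Schwarz inequality, gives
\[
h^2\|\zeta'\|^2=\frac{h}{2-h}\|\zeta\|^2,\qquad
\int\frac{\zeta^2}{\cos y}\,dy\le(1-h/2)^{-1/2}\|\zeta\|^2 .
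\]
For unit vectors $u_1,u_2\in L^2(0,\infty)$, set $F(z)=\langle u_1,G(z)u_2\rangle$. The matrix element of $T(z-i\delta_0)$ between the functions $\zeta|\cos y|^{-1/2}u_{1,2}$ is $\sum_j|\zeta_j|^2F(z+ihj/n)$, where $\zeta_j$ are the Fourier coefficients of $\zeta$.

We expand $F$ about $z$, with $\re z=s$. The linear terms cancel because $\zeta$ is real. By (\ref{der}), the modulus of the sum is at least $|F(z)|\|\zeta\|^2-Q(s)h^2\|\zeta'\|^2$. Taking the supremum over $u_1$, $u_2$ and $\operatorname{Im}z$, we find
\[
m(s)\ge\frac{(1-h)\,Q(s)}{(1-h/2)^{1/2}},\qquad\text{and so}\qquad \mu\,m(s)\ge\frac{1+h/4}{1+s}.
\]
On the other hand, $\mu\,m(s)\le2K^2/(1+s)\le\frac12$ for $s\ge s_1:=4K^2$. By the three-lines theorem, $\ln m$ is convex. There is thus $s_0\in[h/4,s_1]$ such that
\begin{equation}\label{s0}
\mu\,m(s_0)=1,\qquad \mu\,m(s_0+\xi)\le2^{-\xi/s_1}\quad(0\le\xi\le s_1).
\end{equation}

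\emph{Step 2: an approximate mode.}
Conjugation by $e^{iy/n}$ shows that $\|T(\lambda)\|$ is periodic in $\operatorname{Im}\lambda$. Hence $m(s_0)$ is attained at some $\lambda_1=s_0+i\omega_1$. By compactness, there are unit vectors with $f_1=\mu T(\lambda_1)f_2$ and $f_2=\mu T(\lambda_1)^*f_1$. Set
\[
a=\mu\cR_h(\lambda_1)vf_2,\qquad b=\mu\cR_h(\lambda_1)^*vf_1 .
\]
Then $va=f_1$ and $vb=f_2$, so Lemma \ref{L1} applies with $\tilde c=|\cos y|$. Since $\mu Q\le2$, the size of $(a,b)$ is at most $4Q^{-1/2}$, and we may take $\vartheta=\frac12$ for $d\le\frac14$. It follows that
\[
\cN(1/8)\le8\,Q^{-1/2}e_h,\qquad e_h:=2^{-1/(32h)} .
\]

One of the $2n$ intervals between successive nodes carries at least $1/(2n)$ of $\|f_1\|^2$. Let $\zeta$ now be a cutoff supported in that interval, equal to one at distances greater than $1/8$ from its ends, with $|\zeta'|\le8$. Put
\[
\tilde a=\zeta e^{i\omega_1y/h}a,\qquad \tilde b=\Sigma\,\zeta e^{i\omega_1y/h}b .
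\]
The exponential removes $\omega_1$ from both equations, and $\Sigma$, which is constant on the interval, restores the sign of $\cos y$. Thus $e^{s_0\tau}(\tilde a,\tilde b)$ solves (\ref{model}), apart from errors whose profiles have modulus $h|\zeta'a|$ and $h|\zeta'b|$. By (\ref{basic}), the vector $\tilde f=(v\tilde a,v\tilde b)$ satisfies
\begin{equation}\label{quasi}
\|(I-\cM(s_0))\tilde f\|\le64\,h\,e_h,\qquad \|\tilde f\|\ge(2n)^{-1/2}-8e_h .
\end{equation}

\emph{Step 3: a true mode.}
Suppose that no mode has $\re\lambda>0$. Then $I-\cM(\lambda)$ is invertible in that half-plane, and the regularized determinant $\Delta=\det_6(I-\cM)$ is analytic and has no zeros there. We use the standard bounds \cite[\S XI.9]{DS}
\[
\ln|\Delta|\le C\|\cM\|_6^6,\qquad
\ln\big(|\Delta|\,\|(I-\cM)^{-1}\|\big)\le C(1+\|\cM\|_6^6).
\]
When $\|\cM\|\le\frac12$, the series $\ln\Delta=-\sum_{j\ge6}\operatorname{tr}\cM^j/j$ also gives $\ln|\Delta|\ge-\|\cM\|_6^6$.

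By (\ref{sch}), $CD_1-\ln|\Delta|$ is therefore a positive harmonic function on the half-plane, and is $O(D_1)$ on $\re\lambda=s_1$. By Harnack's inequality, it is $O(D_1s_1/h)$ for $h/8\le\re\lambda\le s_1$. For $\re\lambda\ge s_1$ we have $\|(I-\cM)^{-1}\|\le2$. Hence
\[
\ln\|(I-\cM(\lambda))^{-1}\|\le D_2:=(K/h)^C\qquad(\re\lambda\ge h/8).
\]
On the line $\re\lambda=s_0+\xi$, (\ref{s0}) gives the better bound $\|(I-\cM)^{-1}\|\le2s_1/\xi$. We take $\xi=h/D_2$ and apply the three-lines theorem between $h/8$ and $s_0+\xi$:
\[
\ln\|(I-\cM(s_0))^{-1}\|\le\ln\frac{2s_1}{\xi}+\frac{8\xi D_2}{h}\le C\ln\frac Kh .
\]
For small $h$, (\ref{quasi}) shows that the left side is at least $\ln2/(32h)-C$. This is a contradiction when $h\ln K$, and hence also $h$, is sufficiently small.
\end{proof}

\subsection{Frequency dependence}

We proceed by evaluating $Q$ for the profile (\ref{V}).

\begin{theorem}\label{T2}
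Fix the shape of the bowl, let $0\le\chi\le\chi_0$, and put $\Lambda=\ln(L/\ell)$. For large $\Lambda$,
\[
\frac2\pi(\Lambda-2\ln\Lambda)-C\le Q\le\frac2\pi\Lambda+C,
\]
where $C$ depends only on the shape and on $\chi_0$.
\end{theorem}

\begin{proof}
By (\ref{log}), $V\le V_1+W$, where $V_1=2\Lambda/\pi+C$ is constant and $W$ is bounded, is supported in $[0,1]$, and satisfies $0\le W\le\ln(1/X)$ there. Let $Q_W$ be defined as $Q$, with $W$ in place of $V$. The identity $\cR(z)=\int_0^\infty\cR(z+s)^2ds$ and Lemma \ref{L2} give
\[
Q_W\le C\int_0^\infty(1+s)^{-3/2}ds\le C .
\]
Now $V^{1/2}$ is the map $u\mapsto(V_1^{1/2}u,W^{1/2}u)$ followed by a contraction. So $\|G(-i\delta)\|$ is at most the norm of a $2\times2$ block operator. Its diagonal blocks are bounded by $V_1$ and $Q_W$ and, by (\ref{half}), the other two by $(V_1Q_W)^{1/2}$. Hence $Q\le V_1+Q_W$, which is the upper bound.

For the lower bound, fix a smooth nonzero $\zeta$ supported in $(1,2)$, and set
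\[
\delta=4(1+\chi)\Lambda^2,\qquad S'=(\delta-\chi X)^{1/2},\qquad u=\zeta(X/\Lambda^2)\,e^{iS(X)} .
\]
On the support of $u$ we have $S'=O(\Lambda)$ and $S''=O(1/\Lambda)$. Since
\[
u''+(\delta-\chi X)u=\big(\Lambda^{-4}\zeta''+2i\Lambda^{-2}S'\zeta'+iS''\zeta\big)e^{iS},
\]
we have $\|(\cL-i\delta)u\|\le(1+C/\Lambda)\|u\|$. On the same support, $V\ge V_2:=\frac2\pi(\Lambda-2\ln\Lambda)-C$. The operator $G(-i\delta)$ maps $V^{-1/2}(\cL-i\delta)u$ to $V^{1/2}u$. Therefore $Q\ge V_2/(1+C/\Lambda)$.
\end{proof}

In the limit of \S2.1, we may take $K=R/\ell=2n/(h\epsilon)\le2n^2\chi_0/h^2$. Thus $h\ln K\to0$ and $h\Lambda\to0$, and both theorems apply. The threshold of (\ref{model}) is
\begin{equation}\label{law}
\boxed{\;A_F=\frac{\pi\nu k}{\omega\Lambda}\Big[1+O\Big(\frac{\ln\Lambda}{\Lambda}\Big)\Big],\qquad
\Lambda=\frac12\ln\frac{4\nu k^3L^2}{c_g}.\;}
\end{equation}
For capillary waves, the critical acceleration $\Gamma_F=4\omega^2A_F/g$ is then
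\[
\Gamma_F\simeq\frac{8\pi\,\nu\,(\rho/\sigma)^{1/3}(\pi f_0)^{5/3}}
{g\,\ln\big[\frac83\,\nu L^2(\rho/\sigma)^{4/3}(\pi f_0)^{5/3}\big]} .
\]
The numerator is the scaling used in \cite{TB11}. The denominator introduces the size and the mode of the bowl. A sufficiently large bowl becomes unstable at a smaller amplitude than a vertically shaken bath, despite the friction at its wall.

\subsection{Tibetan bowls}

In the bowls of \cite{TB11}, $\Lambda$ is only about 2 or 3, so the corrections to (\ref{law}) matter. A bound that does not require large $\Lambda$ is provided by the first whispering gallery mode. For $\chi>0$, put $\beta_1=\beta\chi^{-1/3}$, and let $\alpha$ be the smallest root of $\mathrm{Ai}'(-\alpha)=-\beta_1\mathrm{Ai}(-\alpha)$. Let $\varphi$ be the positive multiple of $\mathrm{Ai}(\chi^{1/3}X-\alpha)$ with $\|\varphi\|=1$.

\begin{theorem}\label{T3}
For every nonzero bounded $V\ge0$ of compact support,
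\[
\mu_*\le\frac{P}{\langle V\rangle},\qquad P=1+\frac{\beta\chi^{1/3}}{\alpha+\beta_1^2},\qquad \langle V\rangle=\int_0^\infty V\varphi^2dX .
\]
\end{theorem}

\begin{proof}
Take $\delta=\alpha\chi^{2/3}$, and split the form of $\cL-i\delta$ into Hermitian parts, $\mathsf P+i\mathsf S$. Then $\mathsf S\varphi=0$. Since $\int_{-\alpha}^\infty\mathrm{Ai}^2=(\alpha+\beta_1^2)\mathrm{Ai}(-\alpha)^2$, we also have $\langle\varphi,\mathsf P\varphi\rangle=P$.

Restrict all forms to a finite-dimensional subspace of the form domain that contains $\varphi$. Consider the equations $(\mathsf P+i\mathsf S)a=\mu Vb$ and $(\mathsf P-i\mathsf S)b=\mu Va$. Eliminating $a-b$, as is done for Dirac operators \cite{DES}, we find
\[
\big[\mathsf P-\mu V+\mathsf S(\mathsf P+\mu V)^{-1}\mathsf S\big](a+b)=0 .
\]
This Hermitian matrix is positive definite at $\mu=0$, and its form vanishes on $\varphi$ at $\mu=P/\langle V\rangle$. It is therefore singular for some $0<\mu\le P/\langle V\rangle$. The corresponding solution shows that the Galerkin approximation of $G(-i\delta)$ has norm at least $\langle V\rangle/P$.

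By (\ref{form}), $\mathsf P+i\mathsf S$ is coercive on the form domain after multiplication by a suitable phase. Moreover, $V^{1/2}$ is compact from that domain to $L^2$. The Galerkin approximations thus converge in norm as the subspaces exhaust the domain, and $Q\ge\langle V\rangle/P$.
\end{proof}

A primitive of $t\,\mathrm{Ai}(t)^2$ is $(t^2\mathrm{Ai}^2-t\,\mathrm{Ai}'^2+\mathrm{Ai}\,\mathrm{Ai}')/3$. The mean distance of the mode from the wall is therefore
\[
\bar x=\ell\langle X\rangle=\Big(\frac R{2k^2}\Big)^{1/3}\Big[\frac{2\alpha}3+\frac{\beta_1}{3(\alpha+\beta_1^2)}\Big].
\]
Since $\varphi$ decreases, $-X(\varphi^2)'$ is a probability density, with mean $2\langle X\rangle$. The mean of $\ln X-1$ under this density is $\langle\ln X\rangle$. Jensen's inequality then gives $\langle\ln(L/x)\rangle\ge\ln(eL/2\bar x)$.

The remainder of this section is an estimate rather than a theorem. We project (\ref{model}) onto $\varphi$ at resonance, and replace $\cos y$ near an antinode by $\operatorname{sech}y$, which has the same curvature. The resulting system is solvable \cite{SY}. Substitution shows that $a,b=e^{\pm y/2}(\operatorname{sech}y)^{\mu\langle V\rangle/h}$ is a steady solution when $\mu\langle V\rangle=P+h/2$. With (\ref{log}) and the value from Jensen's inequality, we obtain
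\begin{equation}\label{est}
A_F\approx\frac{\pi\nu k}{\omega}\;\frac{P+h/2}{\ln(eL/2\bar x)} .
\end{equation}

In Table \ref{tab}, we compare (\ref{est}) with the fits of \cite{TB11}, in which $f_0$ is in Hz. These are $\Gamma_F=1.7\times10^{-4}f_0^{5/3}$ for silicone oil ($\sigma=17.4$ mN/m, $\rho=820$ kg/m$^3$) and $\Gamma_F=3.5\times10^{-4}f_0^{5/3}$ for water ($\sigma=72$ mN/m). Both liquids have $\nu=1$ cSt. No parameter is fitted, but we assume the shape at the end of \S2.2. Doubling $L$ would lower the estimates by less than 20\%.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & Oil & Oil & Water\\
\hline
$f_0$ (Hz) & 188 & 376 & 188\\
$R$ (cm) & 7.5 & 6.0 & 7.5\\
$k$ (cm$^{-1}$) & 24.8 & 40.0 & 16.7\\
$\epsilon$ & 0.17 & 0.19 & 0.11\\
$\chi$ & 2.16 & 1.18 & 10.9\\
$h$ & 0.74 & 0.45 & 2.5\\
$\alpha$ & 0.77 & 0.71 & 0.88\\
$P$ & 1.47 & 1.39 & 1.72\\
$\bar x$ (mm) & 1.10 & 0.73 & 1.5\\
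\hline
$A_v$ ($\mu$m) & 8.4 & 6.8 & 5.6\\
$A_F$ from (\ref{est}) ($\mu$m) & 7.1 & 4.8 & 8.5\\
$A_F$ from the fits of \cite{TB11} ($\mu$m) & 7.4 & 5.9 & 15\\
\hline
\end{tabular}
\caption{Rim amplitude at the onset of circumferential waves, for $n=2$.}\label{tab}
\end{table}

For oil, the differences of 4\% and 18\% are within the expected error, which is of order $\epsilon$. Near the wall, the surface moves about twice as far as the rim, but wall friction and transport along the rim offset most of this gain. This accounts for the success of the vertical law at these frequencies. It also means that the comparison does not test the logarithm itself.

For water, the estimate is too low by a factor of 1.8. Here $h$ is not small, and any surface contamination would add damping that we have not included. The meniscus is neglected for both liquids. We have not evaluated the constant $c$ of Theorem \ref{T1}(c), so the upper bound in (\ref{bracket}) is not certified at the tabulated values.

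\section{Conclusion}

We have calculated the threshold of the circumferential waves in a singing bowl, taking into account the curvature of the wall, its Stokes layer, and the nodes of its vibration. Within the edge-layer equations, the threshold is given by (\ref{bracket}) up to a factor $1/(1-h)$, and the first growing waves are exponentially confined to the antinodes. The fitted power law is replaced by (\ref{law}), in which the prefactor is known and the bowl enters through a single length. A direct test would be to vary the size of the vessel at fixed liquid and frequency: for large vessels, $A_v/A_F$ should grow as $(2/\pi)\ln R$. The ejection and levitation of droplets involve waves of finite amplitude, and remain beyond this linear theory.

\begin{thebibliography}{99}
\bibitem{TB10} D. Terwagne and J.W.M. Bush, The Tibetan singing bowl, arXiv:1010.3193 (2010).
\bibitem{TB11} D. Terwagne and J.W.M. Bush, Nonlinearity \textbf{24}, R51 (2011); arXiv:1106.6348.
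\bibitem{Faraday} M. Faraday, Philos. Trans. R. Soc. London \textbf{121}, 299 (1831).
\bibitem{Garrett} C.J.R. Garrett, J. Fluid Mech. \textbf{41}, 837 (1970).
\bibitem{Jones} A.F. Jones, J. Fluid Mech. \textbf{138}, 53 (1984).
\bibitem{BM} J.M. Becker and J.W. Miles, J. Fluid Mech. \textbf{222}, 471 (1991).
\bibitem{Hsieh} D.Y. Hsieh, Acta Mech. Sinica \textbf{16}, 97 (2000).
\bibitem{Apfel} R.E. Apfel, Am. J. Phys. \textbf{53}, 1070 (1985).
\bibitem{PJ} L. Piao and A. Juel, J. Fluid Mech. \textbf{1002}, R1 (2025).
\bibitem{VV} F. Varas and J.M. Vega, J. Fluid Mech. \textbf{579}, 271 (2007).
\bibitem{PG} J.M. Perez-Gracia, J. Porter, F. Varas and J.M. Vega, J. Fluid Mech. \textbf{739}, 196 (2014).
\bibitem{Tinao} I. Tinao, J. Porter, A. Laver\'on-Simavilla and J. Fern\'andez, Phys. Fluids \textbf{26}, 024111 (2014).
\bibitem{Porter} J. Porter, I. Tinao, A. Laver\'on-Simavilla and J. Rodr\'iguez, Phys. Rev. E \textbf{88}, 042913 (2013).
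\bibitem{MH} J. Miles and D. Henderson, Annu. Rev. Fluid Mech. \textbf{22}, 143 (1990).
\bibitem{Roberts} A.J. Roberts, Q. J. Mech. Appl. Math. \textbf{40}, 129 (1987).
\bibitem{ML} C.C. Mei and L.F. Liu, J. Fluid Mech. \textbf{59}, 239 (1973).
\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{HP} D. Hinrichsen and A.J. Pritchard, Systems Control Lett. \textbf{8}, 105 (1986).
\bibitem{Pruss} J. Pr\"uss, Trans. Amer. Math. Soc. \textbf{284}, 847 (1984).
\bibitem{SV} P. Stefanov and G. Vodev, Duke Math. J. \textbf{78}, 677 (1995).
\bibitem{TZ} S.-H. Tang and M. Zworski, Math. Res. Lett. \textbf{5}, 261 (1998).
\bibitem{DS} N. Dunford and J.T. Schwartz, \emph{Linear Operators, Part II} (Interscience, 1963).
\bibitem{DES} J. Dolbeault, M.J. Esteban and E. S\'er\'e, J. Funct. Anal. \textbf{174}, 208 (2000).
\bibitem{SY} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. \textbf{55}, 284 (1974).
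\end{thebibliography}

\end{document}
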